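\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\ext}{\Omega_{\rm ext}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[$A_\infty$ implies NTA: a short proof]{$A_\infty$ implies NTA: a short proof via Harnack's inequality for the gradient}
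\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofmann, Martell and Toro proved that a uniform domain with Ahlfors regular boundary is chord-arc if the elliptic measures of an operator $L$ and of its transpose are in $A_\infty$, provided that the gradient of the coefficients satisfies an $L^1$ Carleson condition. We give a short, direct proof. The exterior corkscrew is found by applying Harnack's inequality to one directional derivative of the Green function, near a point where the gradient is almost maximal. The proof needs no hypothesis on the transpose and allows any finite exponent in the Carleson condition, so it also covers Dahlberg--Kenig--Pipher operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Main result}

Quantitative absolute continuity of harmonic measure places strong restrictions on the geometry of a domain. These are well understood for uniform domains with Ahlfors regular boundary, also called 1-sided chord-arc domains, or 1-sided CADs (Section \ref{ss:defs} has the definitions).

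\begin{knowntheorem}
A 1-sided CAD is a chord-arc domain if and only if its harmonic measure is in $A_\infty$ with respect to surface measure.
\end{knowntheorem}

The ``only if'' part is due to David and Jerison \cite{DJ} and to Semmes \cite{Se}. The ``if'' part was first obtained by combining \cite{HMU} with \cite{AHMNT}. Hofmann, Martell and Toro \cite{HMT} proved it directly, and extended it to a class of operators $L=-\dv(A\nabla)$ with variable coefficients. Our purpose is to give a much shorter proof of their theorem. Write $\delta=\dist(\cdot,\pom)$ and $\sigma=H^n|_{\pom}$. We use two hypotheses.

\begin{hypothesis}\label{hyp1}
The matrix $A$ is real, not necessarily symmetric, and satisfies $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|A\xi\cdot\zeta|\le\Lambda|\xi||\zeta|$ in $\Omega$ for all $\xi,\zeta\in\ree$. In addition, for some $K<\infty$ and $1\le p<\infty$:
\begin{itemize}
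\item[$(a)$] $A$ is locally Lipschitz in $\Omega$;
\item[$(b)$] $|\nabla A|\,\delta\le K$ a.e.\ in $\Omega$;
\item[$(c)$] whenever $x\in\pom$ and $0<r<\diam(\pom)$,
\[
\iint_{B(x,r)\cap\Omega}|\nabla A|^p\,\delta^{p-1}\,dX\le K\,\sigma(B(x,r)\cap\pom).
\]
\end{itemize}
\end{hypothesis}

\begin{hypothesis}\label{hyp2}
There are $q>1$ and $C_0<\infty$ such that each surface ball $\Delta$ of radius less than $\diam(\pom)$ has a corkscrew point $X_\Delta$ for which the elliptic measure $\omega_L^{X_\Delta}$ has a density $k$ with respect to $\sigma$, and
\[
\int_\Delta k^q\,d\sigma\le C_0\,\sigma(\Delta)^{1-q}.
\]
\end{hypothesis}

The second hypothesis is the form of the condition $\omega_L\in A_\infty$ used in \cite{HMT}.

\begin{theorem}\label{thm:main}
Suppose that $\Omega\subset\ree$, $n\ge2$, is a 1-sided CAD, and that $L=-\dv(A\nabla)$ satisfies Hypotheses \ref{hyp1} and \ref{hyp2}. Then $\Omega$ is a chord-arc domain. Its exterior corkscrew constant depends only on $n$, the 1-sided CAD constants, $\Lambda$, $K$, $p$, $q$ and $C_0$.
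\end{theorem}

\begin{remark}
The main theorem of \cite{HMT} is the case $p=1$, under the further assumption that the transpose $L^\top$ satisfies Hypothesis \ref{hyp2}. That assumption was removed by Cavero, Hofmann, Martell and Toro \cite{CHMT}. The case $p=2$, which is the Dahlberg--Kenig--Pipher condition, is due to Hofmann, Martell, Mayboroda, Toro and Zhao \cite{HMMTZ}. None of these results is used below.
\end{remark}

For $p\le2$ the converse follows from the work of Kenig and Pipher \cite{KP} together with \cite{DJ}, as explained in \cite{HMT}. We therefore recover the known characterization.

\begin{corollary}
Let $\Omega$ be a 1-sided CAD and let Hypothesis \ref{hyp1} hold with $p\le 2$. Then $L$ satisfies Hypothesis \ref{hyp2} if and only if $\Omega$ is a chord-arc domain.
\end{corollary}

The proof in \cite{HMT} shows that the dyadic cubes with no exterior corkscrew satisfy a packing condition. It rests on a Carleson estimate for the second derivatives of the Green function, obtained by integrating by parts in sawtooth domains. In \cite{HMMTZ}, small Carleson norms are reduced to the constant coefficient theorem by compactness, and large norms are then reached by extrapolation. The closest earlier argument is the recent one of Cao \cite[Sections 1.3 and 4]{Cao}, written for the Heisenberg group. He selects long dyadic blocks on which the density of elliptic measure is controlled and the coefficients are nearly constant. He then passes to a limiting domain and operator, and rules out the limit by a multiscale comparison near the contact point of an interior tangent ball.

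Our first step has the same aim as Cao's selection: we find a large Whitney region in which the Green function $u$ is comparable to $\delta$ and $A$ is nearly constant. What replaces the rest of the earlier proofs is the following observation. In this region $|\nabla u|$ is bounded, so it has an almost local maximum $m=|\nabla u(X)|$. Let $e=\nabla u(X)/m$. Then $(1+\eta)m-\partial_eu$ is non-negative near $X$, small at $X$, and almost a solution. By Harnack's inequality it is small along Harnack chains from $X$, so $u$ is almost affine along them. Since $u$ is positive, no such chain can reach the set where the affine function is substantially negative. That set contains the exterior corkscrew.

The proof thus uses no dyadic grid, sawtooth domain, square function estimate, compactness argument or boundary barrier. Apart from textbook interior estimates, it quotes only the two classical bounds for elliptic measure in Lemma \ref{lem:cfms}.

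Several of the ideas have a history. Applying the strong maximum principle to a derivative, after blowing up at points of almost maximal gradient, is a device from free boundary theory that goes back to Alt and Caffarelli \cite{AC}; see also \cite[Section 8]{KS}. Lemma \ref{lem:key} is a quantitative form of it. De Silva and Jerison \cite{DSJ} combine linear approximation with non-tangential paths in a related way. That an almost affine Green function forces flatness is a theme of \cite{Az} and \cite{DM}. Lemma \ref{lem:F} is a non-dyadic version of the stopping time in \cite{HMT}, and Lemma \ref{lem:scale} is a variant of the Marcinkiewicz integral argument \cite[Chapter I]{St}.

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:aux} proves the observation above and two real variable lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

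\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

\begin{itemize}
\item Constants denoted by $C$, or implicit in $\lesssim$ and $\approx$, depend only on the parameters listed in Theorem \ref{thm:main}, which we call allowable. A subscript indicates further dependence.

\item Balls are open. For $x\in\pom$ we write $\Delta(x,r)=B(x,r)\cap\pom$. We also set $\ext=\ree\setminus\overline\Omega$.

\item We use two kinds of Whitney regions. For $X\in\Omega$ and $y\in\pom$,
\begin{align*}
W_N(X)&=\{Y\in\Omega:\ |Y-X|<N\delta(X),\ \delta(Y)>\delta(X)/N\},\\
U_\eps(y,s)&=\{Y\in\Omega:\ |Y-y|<s,\ \delta(Y)>\eps s\}.
\end{align*}

\item By $(b)$, condition $(c)$ remains true, with a larger $K$, when $p$ is increased. \emph{From now on we assume that $p\ge n+2$.}

\item Our hypotheses are invariant under translations and dilations. Hypothesis \ref{hyp1} is also invariant under $A\mapsto A^\top$. Solutions are weak solutions.
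\end{itemize}

\subsection{Some definitions}\label{ss:defs}

The terminology is that of \cite{JK} and \cite{HMT}.

\begin{definition}
Let $\Omega\subset\ree$ be a domain. In (1) and (2), $x\in\pom$ and $0<r<\diam(\pom)$ are arbitrary.
\begin{enumerate}
\item $\pom$ is \emph{Ahlfors regular} if $\sigma(\Delta(x,r))\approx r^n$.
\item $\Omega$ satisfies the \emph{Corkscrew condition} if $B(x,r)\cap\Omega$ contains a ball of radius $c_0r$. The center of any such ball is a \emph{corkscrew point} for $\Delta(x,r)$. We may and do take $c_0\le1/4$. The \emph{exterior Corkscrew condition} is the same statement with $\ext$ in place of $\Omega$.
\item $\Omega$ satisfies the \emph{Harnack Chain condition} if any $X,Y\in\Omega$ with $|X-Y|<R\min\{\delta(X),\delta(Y)\}$ are joined by a chain of at most $C_R$ balls $B_j\subset\Omega$, in which consecutive balls meet and $\diam(B_j)\approx\dist(B_j,\pom)$.
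\end{enumerate}
A \emph{1-sided CAD} is a domain with these three properties. It is a \emph{chord-arc domain} if it also satisfies the exterior Corkscrew condition.
\end{definition}

On each ball of a Harnack chain, $\delta$ is comparable to the diameter, so consecutive balls have comparable sizes. Joining their centers, we see that for each $R\ge1$ there is $\ell=\ell(R)\ge R$ with the following property:
\begin{equation}\label{path}
\begin{gathered}
\text{each $Y\in W_R(X)$ is joined to $X$ by a polygonal path in $\Omega$}\\
\text{of length at most $\ell\,\delta(X)$, on which $\delta\ge\delta(X)/\ell$.}
\end{gathered}
\end{equation}

\subsection{PDE estimates}

The first lemma collects interior estimates from \cite{GT}. For $(i)$ see Theorems 8.8 and 8.32 and Corollary 8.36 there, and for $(ii)$ see Theorems 8.17 and 8.18.

\begin{lemma}\label{lem:interior}
Let $A$ satisfy Hypothesis \ref{hyp1}.
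\begin{itemize}
\item[$(i)$] If $Lu=0$ in an open set $U\subset\Omega$, then $u\in C^1(U)\cap W^{2,2}_{\rm loc}(U)$. If $B=B(Y,\delta(Y)/2)\subset U$, then $|\nabla u(Y)|\le C\,\delta(Y)^{-1}\sup_B|u|$.
\item[$(ii)$] Let $B=B(Z,4\tau)\subset\Omega$. If $v\in W^{1,2}(B)$ is non-negative and $\dv(A\nabla v)=\dv f$ in $B$, with $f\in L^p(B)$ and $p>n+1$, then
\[
\sup_{B(Z,\tau)}v\le C\Big(\inf_{B(Z,\tau)}v+\tau^{1-\frac{n+1}{p}}\|f\|_{L^p(B)}\Big).
\]
\end{itemize}
\end{lemma}

Let $\omega_L^X$ and $G_L$ denote the elliptic measure and the Green function of $L$ in $\Omega$. Recall that $\omega_L^X(\pom)\le1$, that $X\mapsto\omega_L^X(E)$ is a non-negative solution of $Lu=0$, and that $G_L(X,\cdot)$ solves $L^\top u=0$ in $\Omega\setminus\{X\}$. The next estimates originate in \cite{B} and \cite{CFMS}. For the present setting see \cite[Section 2.4]{CHMT} and \cite[Section 15]{DFM}.

\begin{lemma}\label{lem:cfms}
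Let $\Omega$ be a 1-sided CAD, let $\Delta=\Delta(x,r)$ with $0<r<\diam(\pom)$, and let $Y$ be any corkscrew point for $\Delta$. Then
\begin{itemize}
\item[$(i)$] $\omega_L^{Y}(\Delta)\gtrsim1$;
\item[$(ii)$] $G_L(X,Y)\approx r^{1-n}\,\omega_L^X(\Delta)$ for all $X\in\Omega\setminus B(x,4r)$.
\end{itemize}
\end{lemma}

This lemma holds for all real, bounded, uniformly elliptic coefficients and in every 1-sided CAD, including those with empty exterior.

\section{Auxiliary results}\label{sec:aux}

Throughout this section $\Omega$ is a 1-sided CAD and $A$ satisfies Hypothesis \ref{hyp1}. The first lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For each $\kappa\ge1$ there are $N\ge2$ and $\eta\in(0,1)$, depending only on $\kappa$ and the allowable parameters, for which the following holds. Let $X\in\Omega$ with $\delta(X)<\diam(\pom)$, let $u>0$ solve $Lu=0$ in $W=W_N(X)$, and set $m=|\nabla u(X)|$. If
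\begin{equation}\label{key-hyp}
\begin{gathered}
u(X)\le\kappa\, m\,\delta(X),\qquad \sup_W|\nabla u|\le(1+\eta)\,m,\\
\iint_W|\nabla A|^p\,\delta^{p-1}\,dY\le\eta\,\delta(X)^n,
\end{gathered}
\end{equation}
then $B(X,N\delta(X))\cap\ext$ contains a ball of radius $\delta(X)$.
\end{lemma}

\begin{proof}
Let $R=\max\{\kappa+7,\,2/c_0\}$, let $\ell=\ell(R)$ be as in \eqref{path}, and take $N=2\ell$. We choose $\eta$ at the end. Normalize so that $X=0$, $\delta(0)=1$ and $m=1$. Then $e=\nabla u(0)$ is a unit vector. Set $Z=-(\kappa+4)e$. We claim that $B(Z,1)$ does not meet $\Omega$. Being open, this ball then lies in $B(0,N)\cap\ext$, as required.

Suppose that $Y'\in B(Z,1)\cap\Omega$. If $\delta(Y')\ge1$, let $Y=Y'$. Otherwise let $Y$ be a corkscrew point for $\Delta(z,1)$, where $z$ is a boundary point nearest to $Y'$. In both cases $|Y-Z|<3$ and $\delta(Y)\ge c_0$, so that
\begin{equation}\label{Y}
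Y\in W_R(0)\qquad\text{and}\qquad e\cdot Y\le-\kappa-1.
\end{equation}
Let $\gamma$ be the path from $0$ to $Y$ given by \eqref{path}, and let $\tau=1/(16\ell)$. Every closed ball of radius $4\tau$ centered on $\gamma$ is contained in $W$.

Consider
\[
v=1+\eta-\partial_eu .
\]
By Lemma \ref{lem:interior}$(i)$ and \eqref{key-hyp}, $v$ is continuous, non-negative and in $W^{1,2}_{\rm loc}(W)$. Moreover $v(0)=\eta$. Differentiating the equation $Lu=0$ in the direction $e$ gives
\[
\dv(A\nabla v)=\dv f\quad\text{in }W,\qquad f=(\partial_eA)\nabla u.
\]
Since $|\nabla u|\le2$ and $\delta>1/N$ in $W$, the last condition in \eqref{key-hyp} yields $\|f\|_{L^p(W)}\le C_\kappa\,\eta^{1/p}$. By Lemma \ref{lem:interior}$(ii)$,
\[
\sup_{B(P,\tau)}v\le C_\kappa\big(v(P)+\eta^{1/p}\big)\qquad\text{for all }P\in\gamma.
\]
Start at $P=0$ and move along $\gamma$ in steps of length $\tau/2$. At most $2\ell/\tau+1$ steps are needed, so $v\le C_\kappa\,\eta^{1/p}$ on $\gamma$. Hence, on $\gamma$,
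\[
|\nabla u-e|^2=|\nabla u|^2-2\partial_eu+1\le(1+\eta)^2-2(1+\eta-v)+1=\eta^2+2v\le C_\kappa\,\eta^{1/p}.
\]
We integrate along $\gamma$, and use \eqref{Y} and $u(0)\le\kappa$, to get
\[
u(Y)\le u(0)+e\cdot Y+\ell\,\sup_\gamma|\nabla u-e|\le-1+C_\kappa\,\eta^{1/(2p)}.
\]
If $\eta$ is small enough, this contradicts $u(Y)>0$.
\end{proof}

The remaining two lemmas use only Ahlfors regularity. In both we assume that $\diam(\pom)>10$, and we fix $x\in\pom$. The first provides a large set on which a measure has bounded density ratios at all scales.

\begin{lemma}\label{lem:F}
Let $\omega$ be a Borel measure on $\pom$ of mass at most $1$. Suppose that, for some $b,\theta\in(0,1)$,
\[
\omega(\Delta(x,1))\ge b\qquad\text{and}\qquad\omega(E)\le b^{-1}\sigma(E)^\theta\quad\text{for all Borel }E\subset\Delta(x,1).
\]
Then there are $\lambda\ge1$, depending only on $b$, $\theta$ and the allowable parameters, and a Borel set $F\subset\Delta(x,1)$ with $\sigma(F)\ge(b^2/2)^{1/\theta}$, such that
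\begin{equation}\label{F}
\lambda^{-1}t^n\le\omega(\Delta(y,t))\le\lambda\,t^n\qquad\text{for all }y\in F,\ 0<t\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_+$ be the set of $y\in\Delta(x,1)$ at which the upper bound in \eqref{F} fails for some $t=t_y\le1$. Define $E_-$ in the same way for the lower bound, and put $F=\Delta(x,1)\setminus(E_+\cup E_-)$. These are Borel sets, because it suffices to consider rational $t$.

Apply the Vitali covering lemma to the balls $\Delta(y,t_y)$, $y\in E_+$. We obtain disjoint balls $\Delta(y_i,t_i)$ whose 5-fold dilates cover $E_+$, so
\[
\sigma(E_+)\lesssim\sum_it_i^n\le\lambda^{-1}\sum_i\omega(\Delta(y_i,t_i))\le\lambda^{-1}.
\]
Applying it instead to the balls $\Delta(y,t_y/5)$, $y\in E_-$, we get
\[
\omega(E_-)\le\sum_i\omega(\Delta(y_i,t_i))\le\lambda^{-1}\sum_it_i^n\lesssim\lambda^{-1}\sum_i\sigma(\Delta(y_i,t_i/5))\lesssim\lambda^{-1}.
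\]
Thus $\omega(E_+\cup E_-)\le Cb^{-1}\lambda^{-\theta}\le b/2$ for large $\lambda$. It follows that $b/2\le\omega(F)\le b^{-1}\sigma(F)^\theta$.
\end{proof}

The second finds a ball, not too small, in which a given measure has very little mass away from $F$.

\begin{lemma}\label{lem:scale}
Let $F\subset\Delta(x,1)$ be a Borel set with $\sigma(F)>0$, and let $\mu$ be a Borel measure on $\ree$ with $\mu(\ree)\le H\sigma(F)$. For each $\eps\in(0,1)$ there are $y\in F$ and $s\in[s_0,1/4]$ such that
\begin{equation}\label{scale}
\mu\big(\{Z\in B(y,4s):\ \dist(Z,F)\ge\eps s\}\big)\le\eps^{n+1}s^n.
\end{equation}
Here $s_0>0$ depends only on $\eps$, $H$ and the allowable parameters.
\end{lemma}

\begin{proof}
Let $s_j=(\eps/4)^j$ for $j\ge1$. The layers
\[
S_j=\{Z\in\ree:\ \eps s_j\le\dist(Z,F)<4s_j\}
\]
are disjoint. Given $J\ge1$, there is therefore $j\le J$ with $\mu(S_j)\le H\sigma(F)/J$. Put $s=s_j$. By Fubini's theorem and Ahlfors regularity,
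\[
\int_F\mu\big(S_j\cap B(y,4s)\big)\,d\sigma(y)=\int_{S_j}\sigma\big(F\cap B(Z,4s)\big)\,d\mu(Z)\le\frac{CH}{J}\,s^n\,\sigma(F).
\]
So $\mu(S_j\cap B(y,4s))\le CHs^n/J$ for some $y\in F$. Since $y\in F$, the set $S_j\cap B(y,4s)$ is exactly the one in \eqref{scale}. Take $J=\lceil CH\eps^{-n-1}\rceil$ and $s_0=s_J$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The theorem reduces to the following statement about solutions in a single Whitney region.

\begin{proposition}\label{prop}
Let $\Omega$ be a 1-sided CAD and let $A$ satisfy Hypothesis \ref{hyp1}. For each $M\ge1$ there is $\eps_0\in(0,1)$, depending only on $M$ and the allowable parameters, with the following property. Let $0<\eps\le\eps_0$, $y\in\pom$ and $0<s<\diam(\pom)$. Suppose that $Lu=0$ in $U=U_\eps(y,s)$, and that
\begin{equation}\label{prop-hyp}
M^{-1}\delta\le u\le M\delta\ \text{ in }U,\qquad\iint_U|\nabla A|^p\,\delta^{p-1}\,dY\le\eps\, s^n.
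\end{equation}
Then $B(y,s)\cap\ext$ contains a ball of radius $\eps s$.
\end{proposition}

We first deduce the theorem from the proposition, and then prove the proposition.

\subsection{Reduction to Proposition \ref{prop}}

Fix $\Delta=\Delta(x,r)$ with $0<r<\diam(\pom)$. After a dilation we may assume that $r=4/c_0\ge16$. We must find a ball of radius $\gtrsim1$ in $B(x,r)\cap\ext$. With $X_\Delta$ as in Hypothesis \ref{hyp2}, set
\[
\omega=\omega_L^{X_\Delta},\qquad u=G_L(X_\Delta,\cdot).
\]
Since $\delta(X_\Delta)\ge4$, we have $L^\top u=0$ in $\Omega\cap B(x,4)$.

Lemma \ref{lem:cfms}$(i)$ and Harnack's inequality along a chain give $\omega(\Delta(x,1))\gtrsim1$. Hypothesis \ref{hyp2} and H\"older's inequality give $\omega(E)\lesssim\sigma(E)^{1-1/q}$ for Borel sets $E\subset\Delta$. So Lemma \ref{lem:F} provides a set $F\subset\Delta(x,1)$ with $\sigma(F)\gtrsim1$, on which \eqref{F} holds with $\lambda\lesssim1$.

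Let $\mu$ be the restriction to $B(x,2)$ of the measure
\[
\sigma+1_\Omega\,|\nabla A|^p\,\delta^{p-1}\,dY .
\]
Its mass is $\lesssim1$, by Ahlfors regularity and condition $(c)$. Let $\eps>0$ be small, to be fixed below, and take $y\in F$ and $s\in[s_0,1/4]$ from Lemma \ref{lem:scale}. Note that $B(y,4s)\subset B(x,2)$. We now check \eqref{prop-hyp} in $U=U_\eps(y,s)$.

In $U$ we have $\dist(\cdot,F)\ge\delta>\eps s$. Hence the integral bound in \eqref{prop-hyp} follows at once from \eqref{scale}.

Next, let $Y\in U$ and let $z$ be a boundary point nearest to $Y$. Then $|z-y|<2s$, so $\Delta(z,\eps s)\subset B(y,4s)$. If $\eps$ is small in terms of the Ahlfors regularity constant, then
\[
\mu(\Delta(z,\eps s))=\sigma(\Delta(z,\eps s))>\eps^{n+1}s^n.
\]
By \eqref{scale}, some point of $\Delta(z,\eps s)$ is at distance less than $\eps s$ from $F$. Thus there is $z'\in F$ with
\[
|z'-Y|<\delta(Y)+2\eps s<3\delta(Y).
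\]
Consequently $Y$ is a corkscrew point for $\Delta(z',t)$, where $t=4\delta(Y)<1$. Also $X_\Delta\notin B(z',4t)$. By Lemma \ref{lem:cfms}$(ii)$ and \eqref{F},
\[
u(Y)\approx t^{1-n}\,\omega(\Delta(z',t))\approx\delta(Y).
\]
This is the first condition in \eqref{prop-hyp}, with a constant $M$ that depends only on the allowable parameters, and \emph{not on $\eps$}.

We may therefore fix $\eps\le\eps_0(M)$, small enough for the preceding paragraph, and apply Proposition \ref{prop} to $L^\top$. It gives a ball of radius $\eps s\ge\eps s_0\gtrsim1$ in $B(y,s)\cap\ext\subset B(x,r)\cap\ext$. This proves Theorem \ref{thm:main}, given the proposition. \qed

\subsection{Proof of Proposition \ref{prop}}

We may assume that $y=0$ and $s=1$. Let
\[
U'=\{Y\in\Omega:\ |Y|<1/2,\ \delta(Y)>2\eps\}.
\]
If $Y\in U'$, then $B(Y,\delta(Y)/2)\subset U$. By Lemma \ref{lem:interior}$(i)$ and \eqref{prop-hyp}, there is an allowable constant $C_1\ge 1$ such that
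\begin{equation}\label{grad}
|\nabla u|\le C_1M\qquad\text{in }U'.
\end{equation}
Let $N$ and $\eta$ be given by Lemma \ref{lem:key} with $\kappa=2M^2$. Fix an integer $I$ such that $(1+\eta)^I>2C_1M^2$, and set
\[
t=\frac{1}{4(N+1)^I},\qquad a=\frac{c_0\,t}{2M^2N^I},\qquad\eps_0=\min\Big\{\frac a4,\ \eta\,a^n\Big\}.
\]

We begin by finding a point where the gradient is not small. Let $P$ be a corkscrew point for $\Delta(0,t)$. On the segment from $P$ to a nearest boundary point, let $P'$ be the point with $\delta(P')=\delta(P)/(2M^2)$. The segment $[P,P']$ lies in $\Omega\cap B(0,2t)$, and $\delta\ge N^Ia$ on it, so it is contained in $U'$. By \eqref{prop-hyp},
\[
u(P)-u(P')\ge\frac{\delta(P)}{M}-\frac{\delta(P)}{2M}\ge\frac{|P-P'|}{2M}.
\]
Hence there is $X_0\in[P,P']$ with $|\nabla u(X_0)|\ge1/(2M)$.

We now move to points of larger gradient for as long as we can. Suppose that $i<I$, and that $X_i\in\Omega$ has been chosen with
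\begin{equation}\label{induct}
|X_i|<2t(N+1)^i,\qquad\delta(X_i)\ge N^{I-i}a,\qquad|\nabla u(X_i)|\ge\frac{(1+\eta)^i}{2M},
\end{equation}
as is the case for $i=0$. Since $0\in\pom$, we have $\delta(X_i)\le|X_i|$. Therefore
\begin{equation}\label{inside}
B(X_i,N\delta(X_i))\subset B\big(0,2t(N+1)^{i+1}\big)\subset B(0,1/2).
\end{equation}
Also $\delta>N^{I-i-1}a\ge a$ in $W_N(X_i)$, so $W_N(X_i)\subset U'$. If $|\nabla u|>(1+\eta)|\nabla u(X_i)|$ at some point of $W_N(X_i)$, call that point $X_{i+1}$. It lies in $U'$ and satisfies \eqref{induct} with $i+1$ in place of $i$. If there is no such point, stop.

The process cannot reach $X_I$, since by \eqref{induct} and the choice of $I$ that point would violate \eqref{grad}. So it stops at some $X=X_i$ with $i<I$. Writing $m=|\nabla u(X)|\ge1/(2M)$, we have
\begin{gather*}
u(X)\le M\delta(X)\le\kappa\,m\,\delta(X),\qquad\sup_{W_N(X)}|\nabla u|\le(1+\eta)\,m,\\
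\iint_{W_N(X)}|\nabla A|^p\,\delta^{p-1}\,dY\le\eps\le\eta\,a^n\le\eta\,\delta(X)^n.
\end{gather*}
Moreover $\delta(X)<1<\diam(\pom)$. By Lemma \ref{lem:key} and \eqref{inside}, $B(0,1)\cap\ext$ contains a ball of radius $\delta(X)\ge a\ge\eps$. \qed

\end{document}
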